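\documentclass{amsart}

\usepackage{a4wide,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rk}{Remark}

\newcommand{\w}[1]{\widetilde{#1}}
\newcommand{\D}{\mathcal D}
\newcommand{\Lie}{\mathcal L}
\numberwithin{equation}{section}

\begin{document}

\title[Paracontact structures on $T_1M$ and the Jacobi equation]
{Paracontact metric structures on the unit tangent \\ sphere bundle and the Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the results of Calvaruso and Mart\'in-Molina on the existence of
$g$-natural paracontact metric structures on $T_1M$ and on the classification of the paraSasakian
and $(\kappa,\mu)$-structures among them. The Jacobi equation and a reflection of the base manifold
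replace the general formulas for the connection and curvature of a $g$-natural metric. The argument
shows that any such structure is a $(\kappa,\mu)$-structure if and only if $M$ has constant sectional
curvature, with no restriction on $\kappa$ or on the parameters of the metric. We also correct one
clause of the original statement, concerning the value $\kappa=-1$.
\end{abstract}

\maketitle

\section{Introduction}

Paracontact metric geometry goes back to Kaneyuki and Williams \cite{KW}, and its basic identities
were established by Zamkovoy \cite{Z}. Among its best understood objects are the
$(\kappa,\mu)$-spaces \cite{CKM}, modelled on the contact metric spaces of Blair, Koufogiorgos and
Papantoniou \cite{BKP}. It was shown in \cite{BKP} that the standard contact metric structure of the
unit tangent sphere bundle $T_1M$ satisfies the $(\kappa,\mu)$-condition exactly when $M$ has constant
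sectional curvature.

Calvaruso and Mart\'in-Molina \cite{CM} found a three-parameter family of paracontact metric
structures on $T_1M$ whose metrics are $g$-natural, proved that it is closed under $\D$-homothetic
deformations, and determined its paraSasakian members and its $(\kappa,\mu)$-spaces. These are
Theorems 1, 2, 3 and 5 of \cite{CM}; all our references are to the arXiv version of September 2013.
Their classification rests on the complete expressions for the Levi-Civita connection and the
curvature of a $g$-natural metric \cite{AC1,AC2}, on a deformation to the range of parameters in which
those expressions apply, and on a formula of \cite{CKM} for the covariant derivative of $\varphi$. As a
result, it assumes that the vertical coefficient $a$ of the metric is not zero and, in one direction,
that $\kappa\neq-1$. We know of no other proof. Later treatments of related structures \cite{AB,GF}
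also start from the full Levi-Civita connection.

Here we prove these four theorems without any of those tools, and without the two assumptions. Along
the geodesic flow, the structure tensors are $2\times2$ matrices whose entries are polynomials in the
Jacobi operator $R_u$ of $M$. The Jacobi equation then gives $\w R(\cdot,\xi)\xi$ in a few lines, and
this operator alone shows that a $(\kappa,\mu)$-space has a base of constant curvature. For the
converse, the remaining components of $\w R(\cdot,\cdot)\xi$ vanish by symmetry.

One clause of \cite[Theorem 5(b)]{CM} cannot be proved, because it is false: over a base of constant
curvature, a structure which is not paraSasakian may have $\kappa=-1$. We determine exactly when this
happens and give an example in Remark~\ref{rk-example}.

The ideas we use have precedents in contact metric geometry. Recovering the eigenvalues of $R_u$ from
$\w R(\cdot,\xi)\xi$ is the strategy of \cite{BKP} for the standard structure, also followed in
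\cite{GF}. Comparing $u$ with $-u$ is a familiar device on $T_1M$. Symmetries acting as $-I$ on the
contact distribution were studied on $T_1M$ by Boeckx and Vanhecke \cite{BV}, and were related to the
$(\kappa,\mu)$-condition by Dileo and Lotta \cite{DL}; see also \cite{LL}. Our contribution is the
computation in Lemmas~\ref{lem-h} and \ref{lem-l}, which lets these ideas handle the whole family at once.

Section~\ref{sec-prelim} fixes the notation and recalls the standard facts we need.
Section~\ref{sec-para} contains the construction of the structures and the paraSasakian case, and
Section~\ref{sec-kappamu} treats the $(\kappa,\mu)$-spaces.

\section{Preliminaries}\label{sec-prelim}

We use the conventions $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
$2d\eta(Z,W)=Z\eta(W)-W\eta(Z)-\eta([Z,W])$.

\subsection{Paracontact metric structures}

A \emph{paracontact metric structure} on a manifold of dimension $2n+1$ consists of a $(1,1)$-tensor
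$\varphi$, a vector field $\xi$, a $1$-form $\eta$ and a pseudo-Riemannian metric $G$ such that
\[
\eta(\xi)=1,\qquad \varphi^2=I-\eta\otimes\xi,\qquad
G(\varphi\,\cdot,\varphi\,\cdot)=-G+\eta\otimes\eta,\qquad d\eta=G(\cdot,\varphi\,\cdot),
\]
and such that the eigenvalues $1$ and $-1$ of $\varphi$ both have multiplicity $n$. Then $\varphi\xi=0$,
$\eta\circ\varphi=0$ and $\eta=G(\cdot,\xi)$. We write $\D=\ker\eta$ and $h=\frac12\Lie_\xi\varphi$, and
denote by $\w\nabla$ and $\w R$ the Levi-Civita connection and the curvature of $G$. We need only the
following basic identities \cite{Z}:
\begin{equation}\label{basic}
h\xi=0,\qquad \eta\circ h=0,\qquad h\varphi=-\varphi h,\qquad
\Lie_\xi G=2G(\cdot,\varphi h\,\cdot),\qquad \w\nabla\xi=\varphi h-\varphi .
\end{equation}
Indeed, $d\eta(\xi,\cdot)=0$, so the flow of $\xi$ preserves $\eta$ and $d\eta$. The first four
identities come from applying $\Lie_\xi$ to $\varphi\xi=0$, $\eta\circ\varphi=0$,
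$\varphi^2=I-\eta\otimes\xi$ and $G=d\eta(\cdot,\varphi\,\cdot)+\eta\otimes\eta$. The last one then
follows from $2G(\w\nabla_Z\xi,W)=(\Lie_\xi G)(Z,W)+2d\eta(Z,W)$.

The structure is \emph{$K$-paracontact} if $\xi$ is Killing, that is, if $h=0$. It is
\emph{paraSasakian} if the tensor
\[
N(Z,W)=\varphi^2[Z,W]+[\varphi Z,\varphi W]-\varphi[\varphi Z,W]-\varphi[Z,\varphi W]-2d\eta(Z,W)\xi
\]
vanishes. It is a \emph{$(\kappa,\mu)$-structure}, for real constants $\kappa$ and $\mu$, if
\begin{equation}\label{kappamu}
\w R(Z,W)\xi=\eta(W)(\kappa Z+\mu hZ)-\eta(Z)(\kappa W+\mu hW)
\end{equation}
for all $Z,W$.

\subsection{$g$-natural metrics and the geodesic flow on $T_1M$}

Let $(M,\langle,\rangle)$ be a Riemannian manifold of dimension $n+1\geq2$, with connection $\nabla$ and
curvature $R$. The velocity of a curve $(x(s),u(s))$ in $T_1M$ is $X^h+Y^v$, the sum of the horizontal
lift of $X=\dot x$ and the vertical lift of $Y=\nabla_su\perp u$. Thus
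\[
T_{(x,u)}T_1M=\mathbb R u^h\oplus\D,\qquad \D=\{X^h+Y^v : X,Y\perp u\}\cong u^\perp\oplus u^\perp .
\]
We regard $X^h+Y^v\in\D$ as a column with entries $X,Y$, and endomorphisms of $\D$ as $2\times2$ matrices
of endomorphisms of $u^\perp$. Scalars stand for multiples of the identity.

A \emph{$g$-natural metric} $G$ on $T_1M$ is given by four constants $a,b,c,d$. Putting $p=a+c$, we have
\begin{equation}\label{metric}
G(u^h,u^h)=p+d,\qquad G(u^h,\D)=0,\qquad G|_{\D}=\begin{pmatrix}p&b\\ b&a\end{pmatrix},
\end{equation}
where the matrix is taken with respect to $\langle,\rangle$ on each summand $u^\perp$. Nondegeneracy
means that $p+d\neq0$ and $\alpha:=ap-b^2\neq0$.

The $1$-form $\theta(X^h+Y^v)=\langle X,u\rangle$ has kernel $\D$. For a two-parameter family $(x,u)$ in
$T_1M$ we have $\partial_s\langle\partial_tx,u\rangle-\partial_t\langle\partial_sx,u\rangle
=\langle\partial_tx,\nabla_su\rangle-\langle\partial_sx,\nabla_tu\rangle$, that is,
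\begin{equation}\label{dtheta}
2d\theta(X_1^h+Y_1^v,X_2^h+Y_2^v)=\langle Y_1,X_2\rangle-\langle X_1,Y_2\rangle .
\end{equation}

The \emph{Jacobi operator} $R_u=R(\cdot,u)u$ is a symmetric endomorphism of $u^\perp$. The manifold $M$
has constant sectional curvature $\bar c$ precisely when $R_u=\bar c$ for every unit vector $u$.

The orbits of $u^h$ are the curves $(\gamma,\dot\gamma)$, with $\gamma$ a unit speed geodesic. A prime
will denote the covariant derivative along $\gamma$, applied entry by entry to columns and matrices. The
differential of the geodesic flow carries $J(0)^h+J'(0)^v$ to $J(t)^h+J'(t)^v$, for every Jacobi field
$J\perp\dot\gamma$ \cite[Chapter 1]{P}. Hence, for any section $Z$ of $\D$,
\begin{equation}\label{jacobi}
\Lie_{u^h}Z=Z'+\begin{pmatrix}0&-1\\ R_u&0\end{pmatrix}Z .
\end{equation}
In fact, along an orbit both sides obey the same Leibniz rule, and both vanish on the fields
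$J^h+(J')^v$, which span $\D$.

\section{Paracontact $g$-natural metric structures}\label{sec-para}

Given a $g$-natural metric $G$ and a constant $\rho\neq0$, set
\begin{equation}\label{structure}
\xi=\rho u^h,\qquad \eta=\frac1\rho\,\theta,\qquad \varphi\xi=0,\qquad
\varphi|_{\D}=\frac1{2\rho\alpha}\begin{pmatrix}-b&-a\\ p&b\end{pmatrix}.
\end{equation}
These are the tensors of \cite[Theorem 1]{CM}. They are written there by means of a tangential lift,
which equals $Y^v$ for $Y\perp u$ and sends $u$ to $\frac b{p+d}u^h$. We allow $\rho<0$ in order to
include deformations with negative parameter.

\begin{Th}\label{th-existence}
The tensors $(\varphi,\xi,\eta,G)$ form a paracontact metric structure if and only if
\begin{equation}\label{cond}
a+c+d=-4\alpha=\frac1{\rho^2}.
\end{equation}
\end{Th}

\begin{proof}
We have $\eta(\xi)=1$ and
\[
\begin{pmatrix}p&b\\ b&a\end{pmatrix}\begin{pmatrix}-b&-a\\ p&b\end{pmatrix}
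=\alpha\begin{pmatrix}0&-1\\ 1&0\end{pmatrix},\qquad
\begin{pmatrix}-b&-a\\ p&b\end{pmatrix}^2=-\alpha .
\]
By \eqref{dtheta}, the first identity gives $G(\cdot,\varphi\,\cdot)=d\eta$; in particular, $\varphi$ is
skew-adjoint. By the second, $\varphi^2=I-\eta\otimes\xi$ if and only if $-4\rho^2\alpha=1$. In that case
the eigenvalues $\pm1$ have equal multiplicities, since $\operatorname{tr}\varphi=0$, and
\[
G(\varphi Z,\varphi W)=-G(Z,\varphi^2W)=-G(Z,W)+\rho^2(p+d)\,\eta(Z)\eta(W).
\]
So the one remaining axiom is equivalent to $\rho^2(p+d)=1$.
\end{proof}

\begin{Def}[\cite{CM}]
The structures \eqref{structure} which satisfy \eqref{cond} are called \emph{$g$-natural paracontact
metric structures}.
\end{Def}

Any $a,b,c$ with $\alpha<0$ may be prescribed, and \eqref{cond} then determines $d$ and $\rho^2$. From now
on we assume \eqref{cond}, so that
\begin{equation}\label{phi}
\varphi|_{\D}=2\rho\begin{pmatrix}b&a\\ -p&-b\end{pmatrix}.
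\end{equation}

\begin{Th}\label{th-Dhom}
For every $t\neq0$, the $\D$-homothetic deformation
$(\varphi,\ \xi/t,\ t\eta,\ tG+t(t-1)\eta\otimes\eta)$ of a $g$-natural paracontact metric structure is
again such a structure.
\end{Th}

\begin{proof}
The deformation replaces $(a,b,c,\rho)$ by $(ta,tb,tc,\rho/t)$ and $p+d=\rho^{-2}$ by $t^2\rho^{-2}$. This
preserves \eqref{cond} and \eqref{phi}.
\end{proof}

Both classification theorems rely on the next two lemmas. We restrict all endomorphisms to $\D$ and put
\[
A=\rho\begin{pmatrix}0&-1\\ R_u&0\end{pmatrix},\qquad \sigma=\rho^2(p+aR_u),
\]
where $R_u$ and $\sigma$ act diagonally on $\D=u^\perp\oplus u^\perp$. The entries of $\varphi$, $A$ and
$\sigma$ are polynomials in $R_u$, so they commute with one another.

\begin{Lem}\label{lem-h}
On $\D$ we have $A=\varphi(\sigma-h)$ and
\begin{equation}\label{h}
h=\rho^2\begin{pmatrix}p-aR_u&2b\\ 2bR_u&aR_u-p\end{pmatrix},\qquad
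h^2=\rho^4\big((p-aR_u)^2+4b^2R_u\big)=\sigma^2+\rho^2R_u .
\end{equation}
In particular, $\sigma$ and $h^2$ commute with $\varphi$ and $h$.
\end{Lem}

\begin{proof}
By \eqref{jacobi}, $\Lie_\xi Z=\rho Z'+AZ$. As $\varphi'=0$, we get $2h=A\varphi-\varphi A$, where
\[
A\varphi=2\rho^2\begin{pmatrix}p&b\\ bR_u&aR_u\end{pmatrix},\qquad
\varphi A=2\rho^2\begin{pmatrix}aR_u&-b\\ -bR_u&p\end{pmatrix}.
\]
This gives $h$, and shows that $\varphi A=\sigma-h$. The expressions for $h^2$ follow by squaring and
using $4\rho^2(b^2-ap)=1$.
\end{proof}

\begin{Lem}\label{lem-reflection}
If $M$ has constant sectional curvature, then $N(Z,W)=\w R(Z,W)\xi=0$ for all $Z,W\in\D$.
\end{Lem}

\begin{proof}
Fix $(x,u)\in T_1M$. Since $M$ is locally a Euclidean space, a sphere or a hyperbolic space, there is a
local isometry $\psi$ which fixes $x$, with $\psi_*u=u$ and $\psi_*=-I$ on $u^\perp$. The induced local
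diffeomorphism $\Psi$ of $T_1M$ satisfies $\Psi_*(X^h+Y^v)=(\psi_*X)^h+(\psi_*Y)^v$. Therefore it
preserves $(\varphi,\xi,\eta,G)$, fixes $(x,u)$, and acts as $-I$ on $\D$ at that point.

Let $T(Z,W)$ be either $N(Z,W)$ or $\w R(Z,W)\xi$. For $Z,W\in\D_{(x,u)}$ we have
\[
\Psi_*T(Z,W)=T(-Z,-W)=T(Z,W),
\]
so $T(Z,W)$ is a multiple of $\xi$. On the other hand, $G(\w R(Z,W)\xi,\xi)=0$ and
\[
\eta(N(Z,W))=-2d\eta(\varphi Z,\varphi W)-2d\eta(Z,W)=-2G(\varphi Z,W)-2G(Z,\varphi W)=0 .\qedhere
\]
\end{proof}

\begin{Th}\label{th-parasasakian}
For a $g$-natural paracontact metric structure on $T_1M$, the following are equivalent:
\begin{itemize}
\item[(i)] it is paraSasakian;
\item[(ii)] it is $K$-paracontact;
\item[(iii)] $b=0$ and $M$ has constant sectional curvature $\frac{a+c}a<0$.
\end{itemize}
\end{Th}

\begin{proof}
If $b=0$, then $ap=\alpha<0$, so $a\neq0$ and $p/a<0$. Hence (ii) and (iii) are equivalent by \eqref{h}.
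The definition of $N$ gives $N(\xi,Z)=-2\varphi hZ$. Thus (i) implies (ii), while (ii) and (iii) imply
(i) by Lemma~\ref{lem-reflection}.
\end{proof}

\section{Paracontact $g$-natural $(\kappa,\mu)$-spaces}\label{sec-kappamu}

The only part of the curvature that we have to compute is the operator $\ell=\w R(\cdot,\xi)\xi$.

\begin{Lem}\label{lem-l}
On $\D$ we have
\begin{equation}\label{l}
\ell=h^2-1+2(1-\sigma)h-\rho\,\varphi h' .
\end{equation}
\end{Lem}

\begin{proof}
Let $B=\w\nabla\xi=\varphi h-\varphi$. Since $\w\nabla_\xi\xi=0$, the definition of the curvature gives
$\ell=-B^2-\w\nabla_\xi B$. Since $h$ anticommutes with $\varphi$, on $\D$ we have $B^2=1-h^2$ and
$[\varphi,B]=2h$. By Lemma~\ref{lem-h}, $A+B=(\sigma-1)\varphi$, so every section $Z$ of $\D$ satisfies
\[
\w\nabla_\xi Z=\Lie_\xi Z+BZ=\rho Z'+(\sigma-1)\varphi Z .
\]
Therefore $\w\nabla_\xi B=\rho B'+(\sigma-1)[\varphi,B]=\rho\,\varphi h'+2(\sigma-1)h$.
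\end{proof}

\begin{Th}\label{th-kappamu}
For a $g$-natural paracontact metric structure on $T_1M$, the following are equivalent:
\begin{itemize}
\item[(i)] it is a $(\kappa,\mu)$-structure, for some constants $\kappa,\mu$;
\item[(ii)] $\ell=\kappa+\mu h$ on $\D$, for some constants $\kappa,\mu$;
\item[(iii)] $M$ has constant sectional curvature $\bar c$.
\end{itemize}
In this case, \eqref{kappamu} holds with
\begin{equation}\label{values}
\kappa=\frac{a^2\bar c^{\,2}-2(\alpha-b^2)\bar c-d\,(2(a+c)+d)}{16\alpha^2},\qquad
\mu=\frac{a\bar c-d}{2\alpha}.
\end{equation}
If the structure is not paraSasakian, then these are the only possible values, and $\kappa\neq-1$ unless
\begin{equation}\label{exception}
b\neq0\quad\text{and}\quad(a+c-a\bar c)^2+4b^2\bar c=0,
\end{equation}
in which case $\kappa=-1$.
\end{Th}

\begin{proof}
(i)$\Rightarrow$(ii): Take $W=\xi$ in \eqref{kappamu}.

\smallskip
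(ii)$\Rightarrow$(iii): At both $(x,u)$ and $(x,-u)$, the space $\D$ is identified with
$u^\perp\oplus u^\perp$. The matrices $\varphi$, $\sigma$ and $h$ are the same at the two points, because
$R_{-u}=R_u$. The matrix $h'$ changes sign, because its entries are constant multiples of
$R_u'=(\nabla_uR)(\cdot,u)u$. Substituting \eqref{l} in (ii) and averaging over the two points, we obtain
\[
h^2-(1+\kappa)=(2\sigma+\mu-2)h .
\]
The left-hand side commutes with $\varphi$ and the right-hand side anticommutes with it. Hence
\begin{equation}\label{two}
h^2=1+\kappa,\qquad (2\sigma+\mu-2)h=0 .
\end{equation}

Let $X\neq0$ be any eigenvector of any $R_u$, with eigenvalue $\lambda$. The plane $P$ spanned by $X^h$
and $X^v$ is invariant under $h$, and $\sigma$ acts on it as a scalar. If $b\neq0$ or $\kappa\neq-1$, then
$h|_P\neq0$, by \eqref{h} or by \eqref{two} respectively. So $\sigma=1-\mu/2$ on $P$, and the identity
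$h^2=\sigma^2+\rho^2R_u$ gives
\[
\rho^2\lambda=1+\kappa-\Big(1-\frac\mu2\Big)^2 .
\]
If $b=0$ and $\kappa=-1$, then $a\neq0$, and \eqref{h} and \eqref{two} give $\lambda=p/a$. In either case
$\lambda$ does not depend on $x$, $u$ or $X$. As $R_u$ is diagonalisable, (iii) follows.

\smallskip
(iii)$\Rightarrow$(i): Now $R_u=\bar c$, so $h'=0$, and $h^2$ and $\sigma$ are constant scalars. By
\eqref{l}, $\ell=\kappa+\mu h$ on $\D$, with
\begin{equation}\label{values2}
1+\kappa=\rho^4\big((p-a\bar c)^2+4b^2\bar c\big),\qquad \mu=2-2\rho^2(p+a\bar c).
\end{equation}
This is \eqref{kappamu} for $Z\in\D$ and $W=\xi$. For $Z,W\in\D$, both sides of \eqref{kappamu} vanish, by
Lemma~\ref{lem-reflection}. Since both sides are bilinear and skew-symmetric, (i) follows. Substituting
$\rho^{-2}=p+d=-4\alpha$ turns \eqref{values2} into \eqref{values}.

\smallskip
Finally, suppose that the structure is not paraSasakian. By Theorem~\ref{th-parasasakian}, $h\neq0$.
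Being trace-free, $h$ is linearly independent of the identity of $\D$, so $\kappa$ and $\mu$ are unique.
By \eqref{values2}, $\kappa=-1$ means $(p-a\bar c)^2+4b^2\bar c=0$. This forces $b\neq0$, as otherwise
\eqref{h} would give $h=0$.
\end{proof}

\begin{Rk}
The implication (i)$\Rightarrow$(iii) is stated in \cite[Theorem 5(a)]{CM} for $a\neq0$ and
$\kappa\neq-1$. The remark following that theorem leaves open whether $g$-natural $(-1,\mu)$-spaces exist
over bases of non-constant curvature. Theorem~\ref{th-kappamu} shows that they do not.
\end{Rk}

\begin{Rk}\label{rk-example}
The exception \eqref{exception} is missing from \cite[Theorem 5(b)]{CM}, and it does occur with $a\neq0$.
Let $M$ be flat, and take
\[
a=b=1,\qquad c=-1,\qquad d=4,\qquad \rho=\tfrac12 .
\]
Then $\alpha=-1$ and \eqref{cond} holds. For $X\perp u$ we have $hX^h=0$ and $hX^v=\frac12X^h$, so the
structure is not paraSasakian. However, the formulas \eqref{values}, which agree with those of \cite{CM},
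give $(\kappa,\mu)=(-1,2)$. A $(-1,2)$-structure with $h\neq0$ over a flat base, corresponding to $a=0$,
had already appeared in \cite{CKM}.

The omission comes from the proof of \cite[Theorem 4]{CM}, where both roots of
$(p-a\lambda)^2+4b^2\lambda=0$ are taken to be eigenvalues of $R_u$. By \eqref{h}, the condition
$h^2=0\neq h$ means that $b\neq0$ and that every eigenvalue of every $R_u$ is a root of this equation. It
is possible that only one root occurs, and then $M$ has constant curvature.
\end{Rk}

\end{document}
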